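\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\oA}{\overline{A}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\uf}{\underline{f}}
\newcommand{\ue}{\underline{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\DHJ}{\mathrm{DHJ}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\codeg}{codeg}
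\DeclareMathOperator*{\EE}{E}

\title{Forbidden Subgraph Bounds for Parallel Repetition\\ with Two and Three Provers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A forbidden subgraph bound for parallel repetition is a bound that depends on
the question set of a game and on nothing else. H\k{a}z{\l}a, Holenstein and Rao
showed that such bounds for $r$ provers imply the density Hales-Jewett theorem
for an alphabet of size $r \ge 3$. They left the case of two provers open.

First, we show that three provers suffice for every alphabet size.

Second, for every $\epsilon>0$ we construct a two-prover question set whose
forbidden subgraph bound after $n$ repetitions is $\Omega(n^{-\epsilon})$. This
answers in the negative the question of Feige and Verbitsky whether such bounds
are always exponential.

Third, we prove the upper bound $\exp(-\Omega(\sqrt{\log n}))$ for every
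two-prover question set. The previous general bound came from the density
Hales-Jewett theorem. As a consequence, the number three in the first result is
optimal for all $r \ge 5$.
\end{abstract}

\section{Introduction}

\subsection{Multi-prover games and parallel repetition}

A \emph{$k$-prover game} $\cG$ consists of a finite \emph{question set}
$\oQ \subseteq Q^{(1)} \times \dots \times Q^{(k)}$, a finite \emph{answer set}
$\oA = A^{(1)} \times \dots \times A^{(k)}$ and a predicate on $\oQ \times \oA$.
A verifier draws a uniformly random tuple from $\oQ$ and shows its $j$-th entry
to the $j$-th prover, who replies with an element of $A^{(j)}$. The provers
cannot communicate, and they win if the predicate holds. Their best winning
probability is the \emph{value} $\val(\cG)$. Games of value one are called
\emph{trivial}.

In the \emph{parallel repetition} $\cG^n$ the verifier draws $n$ independent
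tuples, each prover sees all $n$ of his questions at once, and all $n$ copies
must be won. Our subject is the quantity
\[
  \omega_{\oQ}(n) := \max \left\{ \val(\cG^n) :
  \cG \text{ is a non-trivial game with question set } \oQ \right\} .
\]
There is no restriction on the answer set here. Upper bounds on
$\omega_{\oQ}(n)$ are known as \emph{forbidden subgraph bounds}. The question
set \emph{admits exponential parallel repetition} if $\omega_{\oQ}(n) \le C^n$
for some $C<1$ and all $n$.

\paragraph{Background}
Raz \cite{Raz98} proved that $\val(\cG^n)$ decays exponentially for each
non-trivial two-prover game, at a rate that depends on $|\oA|$. Feige and
Verbitsky \cite{FV02} showed that this dependence is necessary, using question
sets that grow with $n$. They asked whether every fixed question set admits
exponential parallel repetition. For two provers, where $\oQ$ is the edge set of
a bipartite graph, the answer is positive for complete bipartite graphs
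\cite{CCL92}, for trees \cite{Ver95} and for graphs of treewidth at most two
\cite{HHR16}. The general two-prover case is left open in \cite{HHR16}.

\subsection{Density Hales-Jewett theorem}

Take a string in $([r] \cup \{\star\})^n$ with at least one $\star$. Replacing
all stars by the same letter, in each of the $r$ possible ways, gives a
\emph{combinatorial line}. Let $\omega^{\DHJ}_r(n)$ be the largest density of a
subset of $[r]^n$ with no combinatorial line. The density Hales-Jewett theorem
\cite{FK91} states that $\omega^{\DHJ}_r(n) \to 0$. It is tied to parallel
repetition by two results.

\begin{theorem}[\cite{Ver96}]\label{thm:ver}
If $|\oQ| = r$, then $\omega_{\oQ}(n) \le \omega_r^{\DHJ}(n)$.
\end{theorem}

\begin{theorem}[\cite{HHR16}]\label{thm:hhr}
For every $r \ge 3$ there is an $r$-prover question set $\oQ$ of size $r$ with
$\omega_{\oQ}(n) = \omega_r^{\DHJ}(n)$ for all $n$.
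\end{theorem}

Mittal \cite{Mit25} revisited Theorem~\ref{thm:hhr} and found similar
equivalences for squares and grids over finite fields. The number of provers
needed for combinatorial lines remained $r$.

To our knowledge, Theorem~\ref{thm:ver} is the only known forbidden subgraph
bound that covers all two-prover question sets. It is very weak. For general $r$
the proof of Polymath \cite{Pol12} gives decay of inverse Ackermann type, and a
recent preprint of Shelah \cite{She26} improves this to the inverse of a
primitive recursive function. Even for $r=3$, the bound of \cite{BKLM24} is
$(\log\log\log\log n)^{-\Omega(1)}$. In the other direction we will use the
following.

\begin{theorem}[\cite{Pol10}, Theorem 1.3]\label{thm:polymath}
For $\ell \ge 2$ and $r = 2^{\ell-1}+1$ there is $C_\ell$ such that
$\omega_r^{\DHJ}(n) \ge \exp(-C_\ell (\log n)^{1/\ell})$ for all $n \ge 2$.
\end{theorem}

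\subsection{Our results --- three provers}

The number of provers in Theorem~\ref{thm:hhr} need not grow with the alphabet.

\begin{theorem}\label{thm:three}
For every $r \ge 3$ there is a three-prover question set $\oQ$ with
$\omega_{\oQ}(n) \ge \omega_r^{\DHJ}(n)$ for all $n$. If $r \ne 4$, one can take
$|\oQ| = r$, and then equality holds for all $n$.
\end{theorem}

The proof, in Section~\ref{sec:three}, is short. The question sets we need were
found by Z\'adori \cite{Zad83} in universal algebra, where they are called
semirigid systems of three equivalence relations (see also \cite{DMPRT15}). What
we add is their use in parallel repetition.

\subsection{Our results --- two provers}

Most of the paper is about two provers. We first answer the question of Feige
and Verbitsky.

\begin{theorem}\label{thm:lower}
For every $k \ge 3$ there is a two-prover question set $\oQ$ with fewer than
$121k$ pairs such that, for all $n \ge 1$,
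\[
  \omega_{\oQ}(n) \ge 6^{-\lceil \log(n+1)/k \rceil} \ge \tfrac16 (n+1)^{-3/k} .
\]
In particular, $\oQ$ does not admit exponential parallel repetition.
\end{theorem}

One might now expect two provers to capture the density Hales-Jewett theorem as
well. They do not.

\begin{theorem}\label{thm:upper}
There is an absolute constant $c>0$ such that every two-prover question set
$\oQ$ with $q$ pairs satisfies, for all $n \ge 1$,
\[
  \omega_{\oQ}(n) \le 2 \exp\left( -c\, q^{-6} \sqrt{\log n} \right) .
\]
\end{theorem}

Theorems~\ref{thm:lower} and~\ref{thm:upper} are proved in
Sections~\ref{sec:lower} and~\ref{sec:upper}. Together they determine, up to a
polynomial in the exponent, how many repetitions are needed in the worst case.

\begin{corollary}\label{cor:reps}
Let $N(q,\mu)$ be the least $n$ such that $\omega_{\oQ}(n) \le \mu$ for all
two-prover question sets with at most $q$ pairs. For $q \ge 363$ and
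$0 < \mu \le 1/7$,
\[
  2^{\Omega(q \log(1/\mu))} \le N(q,\mu) \le 2^{O(q^{12} \log^2(1/\mu))} .
\]
\end{corollary}

The upper bound also shows that Theorem~\ref{thm:three} uses the right number of
provers.

\begin{corollary}\label{cor:optimal}
For $r \ge 5$, every two-prover question set, of any size, has
$\omega_{\oQ}(n) = o(\omega_r^{\DHJ}(n))$. For every $r \ge 3$ other than $4$,
the least number of provers for which Theorem~\ref{thm:ver} can be an equality
for all $n$ is exactly three.
\end{corollary}

A gap remains. We do not know whether $\omega_{\oQ}(n) \le n^{-\Omega(1)}$ for
each fixed two-prover question set, which would match Theorem~\ref{thm:lower}.
Such a bound would also extend the first statement of
Corollary~\ref{cor:optimal} to $r=3,4$. The square in Corollary~\ref{cor:reps}
originates in a sampling argument of Croot--Sisask type. Limits of such
arguments in additive combinatorics are discussed in \cite{HKL26}. We also leave
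open whether three provers can give equality for $r=4$.

\subsection{Comparison with other bounds and techniques}

The bound of Raz and Holenstein \cite{Raz98,Hol09} is
$\exp(-\Omega(\epsilon^3 n/\log|\oA|))$ for two-prover games of value
$1-\epsilon$. The games behind Theorem~\ref{thm:lower} have
$\log|\oA| = \Theta(n)$, so there is no conflict. Bounds independent of $|\oA|$
are known if the predicate is a projection \cite{Rao11} or if the question
distribution has a special form \cite{FK00}. Theorem~\ref{thm:upper} makes
neither assumption. Recent multi-prover results such as \cite{LLM26,BM26} treat
special families of games and are not comparable with ours.

Our lower bound comes from an integer-valued linear invariant, in the spirit of
Abelian embeddings \cite{Min26}. The new ingredient is a graph whose
endomorphisms can neither reverse this invariant nor preserve only a part of it.

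Our upper bound uses three known tools: the dependency-breaking variables of
\cite{Raz98,Hol09}, Maurey's empirical method as applied by Croot and Sisask
\cite{CS10} and Sanders \cite{San12}, and dependent random choice \cite{FS11}.
Croot and Sisask work in a group. Here no group is available, and we replace
translation by an approximate transport along closed walks of the question graph.

\section{Preliminaries}

\subsection{Notation}

Logarithms are to base two and $[n] = \{1,\dots,n\}$. The \emph{measure} of
$S \subseteq \oQ^n$ is $\mu(S) := |S|/|\oQ|^n$. We assume that every question
occurs in some tuple of $\oQ$. A question set is viewed as a $k$-partite
hypergraph whose vertices are the questions, and we speak of its connected
components. For two provers we write it as a bipartite graph $G = (X,Y,E)$.

\subsection{Definitions and the forbidden subgraph method}

\begin{definition}
A \emph{homomorphism} between two $k$-prover question sets is a tuple of maps
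$f = (f^{(1)},\dots,f^{(k)})$, one for each prover's questions, that sends tuples
of the first set to tuples of the second. For a connected component $\oQ_0$ of
$\oQ$, a vector $\uf = (f_1,\dots,f_n)$ of homomorphisms $\oQ_0 \to \oQ$ is
\emph{good} for $S \subseteq \oQ^n$ if some $f_i$ is the inclusion map and
\[
  \uf(e) := (f_1(e),\dots,f_n(e)) \in S \quad \text{for all } e \in \oQ_0 .
\]
\end{definition}

The next lemma is due to Feige and Verbitsky \cite{FV02}; see also
\cite{HHR16,Mit25}. We recall its proof.

\begin{lemma}\label{lem:fsm}
Let $\oQ$ be a question set.
\begin{enumerate}
\item[(a)] If $\oQ$ is connected and $S \subseteq \oQ^n$ has no good vector, then
there is a non-trivial game $\cG$ on $\oQ$ with answer alphabets
$[n] \times (Q^{(j)})^n$ and $\val(\cG^n) \ge \mu(S)$.
\item[(b)] If every $S \subseteq \oQ^n$ of measure at least $\mu$ has a good
vector for every component of $\oQ$, then $\omega_{\oQ}(n) \le \mu$.
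\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each prover answers with an index and a string of $n$ questions. The verifier
accepts if all indices equal the same $i$, the strings together form an element
of $S$, and the $i$-th coordinate of this element is the tuple that she asked. In
copy $i$ of $\cG^n$ each prover can answer with $i$ and his entire input. This
wins on $S$. In a perfect strategy for $\cG$ the index is the same for all
questions, by connectivity. The strings then form a good vector for $S$. Hence
$\cG$ is non-trivial.

(b) Suppose that a strategy for $\cG^n$ wins on a set $S$ of measure at least
$\mu$. In $\cG$, each prover can tell the component from his question. Let $\uf$
be good for this component, with $f_i$ the inclusion. The prover applies $\uf$ to
his question, runs the strategy for $\cG^n$ and returns the $i$-th answer. This
always wins, so $\cG$ is trivial.
\end{proof}

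\section{Three-Prover Parallel Repetition Implies Density Hales-Jewett}
\label{sec:three}

Let $r \ge 3$, $r \ne 4$ and $t := \lfloor (r-1)/2 \rfloor$. Let $P_r$ consist of
the points $(a,0)$ for $0 \le a \le t$, the points $(a,1)$ for $0 \le a < t$ and,
if $r$ is even, the point $(0,2)$. Define
\[
  \oZ_r := \{ (a,b,a+b) : (a,b) \in P_r \} .
\]
This is a connected three-prover question set of size $r$. If $r$ is even then
$t \ge 2$. So in all cases the questions of the first and third prover are
$0,\dots,t$.

\begin{claim}[\cite{Zad83}]\label{cl:zadori}
Every homomorphism $\oZ_r \to \oZ_r$ is constant or the identity.
\end{claim}

\begin{proof}
A homomorphism satisfies $f^{(1)}(a) + f^{(2)}(b) = f^{(3)}(a+b)$ on $P_r$.
Comparing the points $(a+1,0)$ and $(a,1)$ gives
\[
  f^{(1)}(a+1) - f^{(1)}(a) = f^{(2)}(1) - f^{(2)}(0) =: \lambda
  \qquad (0 \le a < t) .
\]
If $\lambda = 0$ then $f^{(1)}$ is constant. So is
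$f^{(3)} = f^{(1)} + f^{(2)}(0)$, and hence so is $f^{(2)}$.

If $\lambda \ne 0$ then $f^{(1)}$ is injective, so the $t+1$ points $(a,0)$ go to
distinct points with the same second coordinate. This forces $f^{(2)}(0) = 0$.
Thus $\lambda = f^{(2)}(1) > 0$, and $f^{(1)}$ is a strictly increasing map of
$\{0,\dots,t\}$ to itself. It is therefore the identity. So are
$f^{(3)} = f^{(1)}$ and $f^{(2)}(b) = f^{(3)}(b) - f^{(1)}(0)$.
\end{proof}

\begin{claim}\label{cl:monotone}
$\omega_r^{\DHJ}(n) \le \omega_{r+1}^{\DHJ}(n)$ for all $r \ge 2$ and $n \ge 1$.
\end{claim}

\begin{proof}
Let $S \subseteq [r]^n$ be line-free. In each coordinate independently, map the
letter $r+1$ to a random element of $[r]$ and fix the other letters. The preimage
of $S$ in $[r+1]^n$ has expected measure $\mu(S)$. It is line-free, since the
first $r$ points of a line are mapped onto a line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
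Let $r \ne 4$ and identify $\oZ_r$ with $[r]$. By Claim~\ref{cl:zadori}, a good
vector for $S \subseteq [r]^n$ is the same thing as a combinatorial line in $S$,
with the identity playing the role of $\star$. Lemma~\ref{lem:fsm}(a) and
Theorem~\ref{thm:ver} give $\omega_{\oZ_r}(n) = \omega_r^{\DHJ}(n)$. For $r=4$
use $\oZ_5$ and Claim~\ref{cl:monotone}.
\end{proof}

In \cite{HHR16}, the following lower bound in terms of the answer size needs
$2^{\ell-1}+1$ provers. We obtain it with three.

\begin{corollary}
For $\ell \ge 2$ and $r = 2^{\ell-1}+1$ there is $C_\ell$ with the following
property. For each $n \ge 2$ some three-prover game $\cG$ has
$\val(\cG) \le 1-1/r$, $\log|\oA| = \Theta_\ell(n)$ and
\[
  \val(\cG^n) \ge \exp\left( -C_\ell\, n \cdot
  \frac{(\log\log|\oA|)^{1/\ell}}{\log|\oA|} \right) .
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:fsm}(a) to $\oZ_r$ and a line-free set from
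Theorem~\ref{thm:polymath}. The answer set satisfies
$n \le \log|\oA| \le O_\ell(n)$, and the bound follows.
\end{proof}

\section{Lower Bounds on Two-Prover Parallel Repetition}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Fix $k \ge 3$. We build a
bipartite graph $G = (X,Y,E)$ together with integer \emph{weights} on its
oriented edges, where $c(u \to v) = -c(v \to u)$. The weight $c(W)$ of a walk $W$
is the sum of the weights of its steps.

\subsection{The graph}

Take a path $p_0, \dots, p_k$ and a vertex $o$ adjacent to all of its vertices.
Subdivide every edge once and call the result $H$. The original vertices belong
to $Y$ and the subdividing ones to $X$. The graph $H$ has girth six. Its
$6$-cycles are $T_1,\dots,T_k$, where $T_j$ starts at $o$, visits $p_{j-1}$ and
$p_j$, and returns to $o$. Give weight $2^{j-1}$ to the step of $T_j$ that leaves
$p_{j-1}$, and weight zero to the remaining edges of $H$. Then
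\[
  c(T_j) = 2^{j-1} .
\]

For $1 \le j < k$, let $W_j$ be the closed walk that follows $T_j$ twice and then
$T_{j+1}$ backwards. It has length $18$ and weight zero. Write its vertices as
$w_i$, $i \in \mathbb{Z}_{18}$, with $w_0 = o$. We attach a \emph{cap} to $W_j$
as follows.
\begin{itemize}
\item The new vertices are $(i,h)$ for $i \in \mathbb{Z}_{18}$ and
$h \in \{1,2,3\}$, together with an \emph{apex}. We write $(i,0)$ for $w_i$.
\item For $h \in \{1,2,3\}$ there is a \emph{horizontal} edge
$(i,h) \to (i+1,h)$ of weight $c(w_i \to w_{i+1})$ and a \emph{vertical} edge
$(i,h-1) \to (i,h)$ of weight zero.
\item For even $i$ there is an edge from the apex to $(i,3)$. Its weight is
$\phi_i$, the weight of the walk $w_0,\dots,w_i$. This is well defined because
$c(W_j)=0$.
\end{itemize}
The apex and the vertices $(i,h)$ with $i+h$ even go to $Y$, and the others to
$X$. Let $G$ be $H$ with these $k-1$ caps attached. It is a connected simple
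bipartite graph with $2(2k+1) + 117(k-1) < 121k$ edges.

\subsection{Homomorphisms of the graph}

\begin{claim}\label{cl:short}
A closed walk in $G$ of length at most six and of non-zero weight goes once
around one of the cycles $T_j$, in one of the two directions.
\end{claim}

\begin{proof}
Suppose first that the walk lies in $H$. Its edges cannot form a forest, as then
its weight would be zero. Since $H$ has girth six, the walk is a $6$-cycle.

Suppose next that it avoids $H$. Then it stays among the new vertices of one cap.
There each weight is a difference of potentials, where $(i,h)$ has potential
$\phi_i$ and the apex has potential zero. So the weight of the walk is zero.

Finally, suppose that it has vertices both in and outside $H$. It misses the
apexes, which are at distance four from $H$. Replace each $(i,h)$ by $w_i$ and
omit the vertical steps. This gives a closed walk in $H$ of the same weight and
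of length less than six. Again the weight is zero.
\end{proof}

\begin{lemma}\label{lem:degree}
For every homomorphism $f : G \to G$ there is $\lambda(f) \in \{0,1\}$ such that
$c(f(T_j)) = 2^{j-1}\lambda(f)$ for all $j \in [k]$. The identity has
$\lambda = 1$.
\end{lemma}

\begin{proof}
Let $t_j := c(f(T_j))$. In the cap of $W_j$ consider the closed walks
\[
  (i,h-1),\ (i+1,h-1),\ (i+1,h),\ (i,h)
  \qquad (i \in \mathbb{Z}_{18},\ h \in \{1,2,3\})
\]
and, for even $i$, the closed walks through $(i,3)$, $(i+1,3)$, $(i+2,3)$ and the
apex. As formal sums of oriented edges, they add up to $W_j$. Their images under
$f$ are closed walks of length four, so they have weight zero by
Claim~\ref{cl:short}. Hence $c(f(W_j)) = 0$, that is, $t_{j+1} = 2t_j$. It
remains to show that $t_1 \in \{0,1\}$.

Suppose that $t_1 \ne 0$. Claim~\ref{cl:short} gives
$2^{k-1}|t_1| = |t_k| \le 2^{k-1}$, so $|t_j| = 2^{j-1}$ for all $j$. By the same
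claim, $f$ maps each $T_j$ bijectively onto itself. The only common vertex of
$T_1$ and $T_3$ is $o$, so $f(o) = o$. The only other common vertex of $T_1$ and
$T_2$ in $Y$ is $p_1$, so $f(p_1) = p_1$. An automorphism of a $6$-cycle that
fixes two vertices at distance two is the identity. Therefore $t_1 = 1$.
\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m := \lceil \log(n+1)/k \rceil$, so that $n < 2^{km}$. Orient all edges from
$X$ to $Y$, and for $\ue \in E^n$ let $\Sigma(\ue) := \sum_i c(e_i)$. Cut $[0,1)$
into six equal half-open intervals. Color $\ue$ by recording, for each
$l \in [m]$, which interval contains the fractional part of $\Sigma(\ue)/2^{kl}$.
Let $S$ be a largest color class, so $\mu(S) \ge 6^{-m}$. By
Lemma~\ref{lem:fsm}(a) it is enough to show that $S$ has no good vector.

Suppose that $\uf$ is good, and let $d := \sum_i \lambda(f_i)$. By
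Lemma~\ref{lem:degree} we have $1 \le d \le n$ and
$\sum_i c(f_i(T_j)) = 2^{j-1}d$. Three steps of $T_j$ go from $X$ to $Y$ and
three go back. Hence $2^{j-1}d$ is a sum of three differences
$\Sigma(\ue) - \Sigma(\ue')$ with $\ue,\ue' \in S$. It follows that
$2^{j-1}d/2^{kl}$ is at distance less than $3 \cdot \frac16 = \frac12$ from an
integer, for all $j \in [k]$ and $l \in [m]$.

The exponent $kl-j+1$ takes every value in $[km]$. Since $0<d<2^{km}$, for one of
these values $d/2^{kl-j+1}$ is half of an odd integer. This is a contradiction.
\end{proof}

\section{Upper Bounds on Two-Prover Parallel Repetition}\label{sec:upper}

We derive Theorem~\ref{thm:upper} from the following statement about graphs.

\begin{theorem}\label{thm:embed}
There is an absolute constant $C$ with the following property. Let $G=(X,Y,E)$ be
a bipartite graph with $q \ge 2$ edges and no isolated vertices, and let $G_0$ be
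a connected component of $G$. Let $0<\mu \le 1$, $K := \log(2/\mu)$ and
$n \ge 2^{Cq^{12}K^2}$. Then for every $S \subseteq E^n$ of measure at least
$\mu$ there is a good vector of homomorphisms $G_0 \to G$.
\end{theorem}

Here is the plan. We restrict $S$ to a random complete bipartite subgraph of
$G^n$, and compare the vertices on one side by their neighborhoods. This gives a
metric space with few clusters. Overwriting $m$ random coordinates hardly changes
the space. So we can carry a point along a closed walk of $G$, performed in some
of those coordinates. The point need not come back to its cluster, and this is
what happens in Section~\ref{sec:lower}. However, the pigeonhole principle gives
an interval of coordinates for which it nearly comes back along all the walks we
need. On this interval we embed $G_0$.

We use the parameters
\begin{gather*}
  p := 2\lceil qK \rceil, \qquad \epsilon := 10^{-4}q^{-4}, \qquad
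  L := 2^{12}p/\epsilon^2, \qquad M := 2\lceil 4/\mu \rceil^{L}, \\
  m := M^{q^2}, \qquad T := m^{11}, \qquad \tau := m^{-60q}, \qquad
  \eta := m^{-200q} .
\end{gather*}
Since $\log m = O(q^{11}K^2)$, we may assume that $n \ge m^{803q}$.

\subsection{A metric on columns}

Let $V$ be the disjoint union of $X$ and $Y$. Order it by letting $y \prec x$
whenever $(x,y) \in E$, and extend $\preceq$ to strings coordinatewise. A string
$\xi \in V^n$ is called a \emph{center}. Its \emph{rows} are the strings
$u \in X^n$ with $u \succeq \xi$, and its \emph{columns} are the strings
$v \in Y^n$ with $v \preceq \xi$. A row and a column always form an element of
$E^n$. We write $S(u,v) \in \{0,1\}$ for the indicator that this element is in
$S$. Random rows and columns of a center are uniform and independent. Define
\[
  \deg_\xi(v) := \EE_{u} S(u,v), \qquad
  \codeg_\xi(u_1,\dots,u_q) := \EE_{v} \prod_{j=1}^q S(u_j,v) .
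\]

In a \emph{random center}, each coordinate is independently a uniform endpoint of
a uniform edge. A random row and a random column of a random center form a
uniform element of $E^n$. Hence $\deg_\xi(v)$ has mean at least $\mu$, and it is
at least $\mu/2 = 2^{-K}$ with probability at least $2^{-K}$. The range
$[2^{-K},1]$ is covered by at most $K+1 \le 2^K$ intervals $[\delta,2\delta)$. So
we can fix $\delta \in [2^{-K},1]$ with
\begin{equation}\label{eq:delta}
  \Pr_{\xi,v}\left[ \delta \le \deg_\xi(v) < 2\delta \right] \ge 4^{-K} .
\end{equation}
Our parameters satisfy
\begin{equation}\label{eq:M}
  M \ge (2/(\epsilon\delta))^p, \qquad m \ge M^4 .
\end{equation}
In particular, $M$ is at least as large as each of $100$, $p$, $4^K$, $q^{4p}$
and $1/(\epsilon\delta^q)$.

For rows $u_1,\dots,u_q$ and columns $v,v'$ of $\xi$, let
\begin{align*}
  \Gamma_\xi(u_1,\dots,u_q) &:= \max\left\{0,\ 1 - \codeg_\xi(u_1,\dots,u_q)/\tau\right\}, \\
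  D_\xi(v,v') &:= \Big( \EE_{u_2,\dots,u_q} \Big| \EE_{u_1}
     \big(S(u_1,v) - S(u_1,v')\big)\, \Gamma_\xi(u_1,\dots,u_q) \Big|^p \Big)^{1/p}, \\
  \rho_\xi(v,v') &:= \delta^{-1} \max\left\{ D_\xi(v,v'),\ |\deg_\xi(v) - \deg_\xi(v')| \right\} .
\end{align*}
The function $\Gamma_\xi$ is symmetric and takes values in $[0,1]$. It equals one
when the rows have no common neighbor in $S$ among the columns of $\xi$. The
function $\rho_\xi$ is a pseudometric. Call a column \emph{light} if
$\deg_\xi(v) \le 4\delta$.

\begin{lemma}\label{lem:classes}
For every center $\xi$, the light columns can be partitioned into at most $M$
classes of $\rho_\xi$-diameter at most $\epsilon$.
\end{lemma}

\begin{proof}
Let $R$ be the set of rows. For a light column $v$, define a probability measure
$\nu_v$ on $R \cup \{*\}$ by $\nu_v(u) := S(u,v)/(4\delta|R|)$, with the
remaining mass on $*$. Extend functions on $R$ by zero at $*$, and write $\nu(g)$
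for the integral of $g$. For a signed measure $\nu$, put
\[
  \|\nu\| := \max\Big\{ \Big( \EE_{u_2,\dots,u_q}
  \big| \nu\big(\Gamma_\xi(\cdot,u_2,\dots,u_q)\big) \big|^p \Big)^{1/p},\ |\nu(R)| \Big\} .
\]
This is a seminorm, and $\rho_\xi(v,v') = 4\|\nu_v - \nu_{v'}\|$.

Let $\hat\nu$ be the empirical measure of $L$ independent samples from $\nu_v$.
For every $g$ with values in $[0,1]$, symmetrization and Khintchine's inequality
give $\EE|\hat\nu(g) - \nu_v(g)|^p \le (p/L)^{p/2}$. Hence
$\EE\|\hat\nu - \nu_v\| \le 2\sqrt{p/L} = \epsilon/32$. Call a sequence in
$(R \cup \{*\})^L$ \emph{faithful} to $v$ if its empirical measure is within
$\epsilon/16$ of $\nu_v$. The faithful sequences have $\nu_v^L$-measure at least
$1/2$.

Let $\pi$ put mass $1/2$ on $*$ and spread the rest uniformly over $R$. Then
$\nu_v \le (2/\delta)\pi$. So the sequences faithful to $v$ have $\pi^L$-measure
at least $\frac12(\delta/2)^L \ge 1/M$. Two columns that share a faithful
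sequence are at distance at most $\epsilon/2$. Therefore a maximal set of light
columns at pairwise distances greater than $\epsilon/2$ has at most $M$ elements.
Assign each light column to a nearest element of this set.
\end{proof}

We fix such a partition for every center.

\subsection{Planting labels}

Fix $m$ disjoint blocks of $\lfloor n/m \rfloor$ coordinates. Choose a uniformly
random coordinate $\sigma_j$ in the $j$-th block, independently of everything
else. A \emph{label} is a string $\bw \in V^m$. For $s \in V^n$, let $s[\bw]$ be
the string obtained by writing $w_j$ in position $\sigma_j$ for every
$j \in [m]$.

Let $\bx \in X^m$, $\by \in Y^m$ and $\by \preceq \bw \preceq \bx$. If $u$ is a
row and $v$ a column of $\xi$, then $u[\bx]$ is a row and $v[\by]$ a column of
$\xi[\bw]$. Moreover, if $u$ and $v$ are uniform, then $u[\bx]$ is a uniform row
of $\xi[\bx]$ and $v[\by]$ is a uniform column of $\xi[\by]$.

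\begin{lemma}\label{lem:plant}
Let $\xi$ be a random center. Let $\sA$ and $\sB$ be lists of random rows and
columns of $\xi$, of total length at most $p+q+1$. Fix a label $\bw$. Assign to
each row in the lists a label in $X^m$ that is $\succeq \bw$, and to each column
a label in $Y^m$ that is $\preceq \bw$. Let $\sA^*$ and $\sB^*$ be the lists with
these labels planted.
\begin{enumerate}
\item[(a)] The total variation distance between $(\xi[\bw],\sA^*)$ and
$(\xi,\sA)$ is at most $\eta$.
\item[(b)] Let $F$ be a fixed function with values in $[-1,1]$, and let
$\overline F(\xi,\sA) := \EE_{\sB} F(\xi,\sA,\sB)$. Then
\[
  \EE_{\sigma,\xi,\sA} \Big| \EE_{\sB} F(\xi[\bw],\sA^*,\sB^*)
  - \overline F(\xi[\bw],\sA^*) \Big| \le \eta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sB_1,\sB_2$ be two copies of $\sB$, independent given $\xi$. Put
$Z := (\xi,\sA,\sB_1,\sB_2)$ and $Z^* := (\xi[\bw],\sA^*,\sB_1^*,\sB_2^*)$. The
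$n$ coordinates of $Z$ are independent and identically distributed. There are at
most $2(p+q+1) \le 4p-1$ rows and columns. So each possible value of a coordinate
has probability at least $\frac12 q^{-4p} \ge 1/(2M)$.

The sequence $Z^*$ arises from $Z$ by writing one such value at a random position
of each block. Consider a block of size $t = \lfloor n/m \rfloor$ and a value of
probability $\theta$. The likelihood ratio of the new law of the block to the old
one is the number of occurrences of the value, divided by $t\theta$. Its variance
is at most $1/(t\theta)$. Summing over the blocks, the total variation distance
between $Z$ and $Z^*$ is at most $m\sqrt{2M/t} \le \eta^2/8$. This proves (a).

For (b), let
$\Phi(Z) := \prod_{i=1,2} \big(F(\xi,\sA,\sB_i) - \overline F(\xi,\sA)\big)$.
Then $|\Phi| \le 4$ and $\EE\Phi(Z) = 0$, so $\EE\Phi(Z^*) \le \eta^2$. But
$\EE\Phi(Z^*)$ is the mean square of the difference in (b).
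\end{proof}

From now on $\xi$ is a random center. We abbreviate $\Gamma_{\xi[\bw]}$ to
$\Gamma_\bw$, and similarly for $\deg$, $\codeg$, $D$ and $\rho$. The letters $u$
and $v$ denote random rows and columns of $\xi$.

\begin{lemma}\label{lem:center}
Let $\by,\by' \preceq \bw \preceq \bx$, where $\by,\by' \in Y^m$ and
$\bx \in X^m$. Put $z := v[\by]$ and $z' := v'[\by']$ for independent $v,v'$.
Then, averaging over all the randomness,
\begin{align}
  \EE\big|\deg_\bw(z) - \deg_\bx(z)\big| &\le \eta, \label{eq:deg}\\
  \EE\big|\Gamma_\bw(u_1[\bx],\dots,u_q[\bx]) - \Gamma_\bx(u_1[\bx],\dots,u_q[\bx])\big|
     &\le 2\eta/\tau, \label{eq:gamma}\\
  \EE\big|D_\bw(z,z')^p - D_\bx(z,z')^p\big| &\le 3p\eta/\tau . \label{eq:D}
\end{align}
\end{lemma}

\begin{proof}
We have $\deg_\bx(z) = \EE_u S(u[\bx],z)$, so \eqref{eq:deg} is an instance of
Lemma~\ref{lem:plant}(b). By the same lemma, both $\codeg_\bw$ and $\codeg_\bx$
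of the rows $u_j[\bx]$ are on average within $\eta$ of
$\EE_v \prod_j S(u_j[\bx],v[\by])$. This gives \eqref{eq:gamma}.

Since $p$ is even, for every center we have
\begin{equation}\label{eq:expand}
  D_\xi(v,v')^p = \EE_{u^1,\dots,u^p,\,u_2,\dots,u_q}\ \prod_{i=1}^p
  \big(S(u^i,v) - S(u^i,v')\big)\,\Gamma_\xi(u^i,u_2,\dots,u_q) .
\end{equation}
Apply Lemma~\ref{lem:plant}(b) to this product, with $\sA = (v,v')$ and with the
label $\bx$ on all rows. Up to an average error $\eta$, it expresses
$D_\bw(z,z')^p$ as an average over rows of the form $u[\bx]$. Now replace
$\Gamma_\bw$ by $\Gamma_\bx$ in each of the $p$ factors. By \eqref{eq:gamma} this
costs at most $2p\eta/\tau$, and the result is exactly $D_\bx(z,z')^p$.
\end{proof}

\subsection{A finite system of points}

Let $\cW$ be the set of labels that are concatenations of at most three constant
strings. We have $|\cW| \le (2q)^3m^2 \le m^3$. For each $\by \in \cW \cap Y^m$
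and each $j \in \{0,\dots,4q\}$, draw $T^j$ new random columns $v$ of $\xi$. We
call each resulting $v[\by]$ a \emph{point} with \emph{label} $\by$ and
\emph{level} $j$. There are at most $m^{46q}$ points. We write $z \preceq \bw$ if
the label of $z$ is $\preceq \bw$. In that case $z$ is a column of $\xi[\bw]$.

Fix an edge $(x_0,y_0)$ of $G_0$, and let $\by_0$ be the constant label
$y_0\cdots y_0$. Let $z_*$ be the point with label $\by_0$ and level zero, and
put $\delta_0 := \deg_{\by_0}(z_*)$.

\begin{lemma}\label{lem:system}
There is a choice of $\sigma$, $\xi$ and the points for which the following hold.
All labels range over $\cW$, those named $\bx$ lie in $X^m$, and those named
$\by$ lie in $Y^m$.
\begin{enumerate}
\item[(P1)] $\delta \le \delta_0 < 2\delta$.
\item[(P2)] If $z,z' \preceq \bw \preceq \bw'$, then
\[
  |\deg_\bw(z) - \deg_{\bw'}(z)| \le \epsilon\delta/2, \qquad
  |\rho_\bw(z,z') - \rho_{\bw'}(z,z')| \le \epsilon .
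\]
\item[(P3)] Let $z \preceq \bw$ have level $j<4q$ and $\deg_\bw(z) \le 4\delta$.
For each $\by' \preceq \bw$ there is a point $z'$ with label $\by'$ and level
$j+1$ such that $\rho_\bw(z,z') \le \epsilon$.
\item[(P4)] Let $\bx_1,\dots,\bx_q \succeq \by$ and $z,z' \preceq \bx_1$. Put
$g(u) := S(u[\bx_1],z) - S(u[\bx_1],z')$. Then
\[
  \Big( \EE_{u_2,\dots,u_q} \Big| \EE_{u_1} g(u_1)\,
  \Gamma_\by(u_1[\bx_1],\dots,u_q[\bx_q]) \Big|^p \Big)^{1/p}
  \le \delta\big(\rho_{\bx_1}(z,z') + \epsilon\big) .
\]
\item[(P5)] If $\bx_1,\dots,\bx_q \succeq \by$ and $z$ has label $\by$, then
\[
  \EE_{u_1,\dots,u_q} \Gamma_\by(u_1[\bx_1],\dots,u_q[\bx_q])
  \prod_{j=1}^q S(u_j[\bx_j],z) \le \epsilon\delta^q .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:delta} and Lemma~\ref{lem:plant}(a), property (P1) holds with
probability at least $4^{-K} - \eta > 4/m$. We show that each of the other
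properties fails with probability at most $1/m$. We use \eqref{eq:M} throughout,
as well as the inequality $|s-t|^p \le |s^p-t^p|$ for $s,t \ge 0$.

\emph{(P2).} Choose $\bx \in X^m$ with $\bx \succeq \bw'$, and compare both $\bw$
and $\bw'$ with $\bx$ by Lemma~\ref{lem:center}. Markov's inequality gives
\begin{align*}
  \Pr\big[ |\deg_\bw(z) - \deg_{\bw'}(z)| > \epsilon\delta/2 \big] &\le 2M\eta, \\
  \Pr\big[ |D_\bw(z,z') - D_{\bw'}(z,z')| > \epsilon\delta \big] &\le 6pM\eta/\tau .
\end{align*}
Here distinct points come from independent columns, and for $z = z'$ both
distances are zero. If none of these events occurs, then (P2) holds. There are at
most $m^{92q+6}$ choices of $z,z',\bw,\bw'$. So the failure probability is at
most $m^{92q+7}\eta/\tau \le 1/m$.

\emph{(P3).} Let $F(\xi,v,v')$ indicate that $v$ and $v'$ are light and lie in
the same class of Lemma~\ref{lem:classes}. Fix $z,\bw,\by'$ and put
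$t := T^{j+1}$. Let
\[
  \beta := \overline F(\xi[\bw],z), \qquad
  \beta' := \EE_{v'} F(\xi[\bw],z,v'[\by']) ,
\]
and let $I$ indicate that $z$ is light in $\xi[\bw]$. The probability that $I=1$
and none of the $t$ candidates for $z'$ is in the class of $z$ equals
$\EE[I(1-\beta')^t]$. By Lemma~\ref{lem:plant}(b), this is at most
$\EE[I(1-\beta)^t] + t\eta$. By Lemma~\ref{lem:plant}(a), we may replace
$(\xi[\bw],z)$ by $(\xi,v)$ in the last expectation at a further cost of $\eta$.
A class of measure $s$ then contributes $s(1-s)^t \le 1/t$. So the probability is
at most $M/t + 2t\eta$. Each label has $T^j$ points of level $j$. The union bound
gives
\[
  4q\,m^9\,\big(M/T + 2T^{8q}\eta\big) \le 1/m .
\]

\emph{(P4).} Define two functions of the rows $u^1,\dots,u^p$ by
\begin{align*}
  \Lambda &:= \EE_{u_2,\dots,u_q} \prod_{i=1}^p
     \Gamma_\by(u^i[\bx_1],u_2[\bx_2],\dots,u_q[\bx_q]), \\
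  \Lambda' &:= \EE_{u_2,\dots,u_q} \prod_{i=1}^p
     \Gamma_{\bx_1}(u^i[\bx_1],u_2[\bx_1],\dots,u_q[\bx_1]) .
\end{align*}
The $p$-th power of the left side of (P4) is $\EE[\Lambda \prod_i g(u^i)]$. By
\eqref{eq:expand}, $D_{\bx_1}(z,z')^p = \EE[\Lambda' \prod_i g(u^i)]$. Since
$|g| \le 1$, property (P4) holds for all $z,z'$ as soon as
\begin{equation}\label{eq:kernel}
  \EE_{u^1,\dots,u^p}|\Lambda - \Lambda'| \le (\epsilon\delta)^p .
\end{equation}
Two applications of Lemma~\ref{lem:plant}(b) with $\bw = \by$ change the labels
$\bx_2,\dots,\bx_q$ in $\Lambda$ to $\bx_1$, at an average cost of $2\eta$. Then
\eqref{eq:gamma} changes $\Gamma_\by$ to $\Gamma_{\bx_1}$ at a cost of
$2p\eta/\tau$. So \eqref{eq:kernel} fails with probability at most
$4pM\eta/\tau$. There are at most $m^{3q+3}$ choices of labels, and the total is
at most $1/m$.

\emph{(P5).} Given $\sigma$ and $\xi$, the point $z$ is a uniform column of
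$\xi[\by]$. So the mean over $z$ of the left side is an average of
$\Gamma_\by \cdot \codeg_\by \le \tau$. By Markov's inequality and the union
bound, the failure probability is at most $m^{49q}M\tau \le 1/m$.
\end{proof}

We fix such a choice for the rest of the proof.

\subsection{Lifting walks}

Let $\gamma = (y_0,x_1,y_1,\dots,x_\ell,y_\ell)$ be a walk in $G_0$ that starts at
$y_0$. We say that it has $\ell$ \emph{steps}.

\begin{definition}
Let $h : V \to \cW$ be order-preserving. An \emph{$\alpha$-lift of $\gamma$ along
$h$} is a sequence of points $z_0,\dots,z_\ell$ with $z_k \preceq h(y_k)$ for
$0 \le k \le \ell$ and $\rho_{h(x_k)}(z_{k-1},z_k) \le \alpha$ for
$1 \le k \le \ell$.
\end{definition}

If $h \preceq h'$ pointwise, then by (P2) an $\alpha$-lift along $h$ is an
$(\alpha+\epsilon)$-lift along $h'$.

\begin{claim}\label{cl:parallel}
If $(z_k)$ and $(z'_k)$ are $\alpha$-lifts of $\gamma$ along $h$, then for all
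$k$,
\[
  \big| \rho_{h(y_k)}(z_k,z'_k) - \rho_{h(y_0)}(z_0,z'_0) \big|
  \le 2k(\alpha+\epsilon) .
\]
\end{claim}

\begin{proof}
By the triangle inequality, $\rho_{h(x_k)}(z_{k-1},z'_{k-1})$ and
$\rho_{h(x_k)}(z_k,z'_k)$ differ by at most $2\alpha$. By (P2), they are within
$\epsilon$ of the corresponding distances at $h(y_{k-1})$ and $h(y_k)$. Sum over
the steps.
\end{proof}

Call a point $z$ with label $\by$ and level $j$ \emph{regular} if
$|\deg_\by(z) - \delta_0| \le 2j\epsilon\delta$. The point $z_*$ is regular. By
(P1) and (P2), if $z \preceq \bw \in \cW$ and $z$ is regular, then
\begin{equation}\label{eq:regular}
  |\deg_\bw(z) - \delta_0| \le (8q+1)\epsilon\delta \le \delta_0/(2q) .
\end{equation}
In particular $\deg_\bw(z) \le 4\delta$, so (P3) applies to $z$ if $j<4q$. The
point $z'$ that it provides is again regular. Indeed, the two changes of center
cost $\epsilon\delta/2$ each in the degree, and the passage from $z$ to $z'$
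costs $\epsilon\delta$.

Suppose that $h(Y) \subseteq Y^m$. It follows that from a regular point with
label $h(y_0)$ and level $j$, every walk with at most $4q-j$ steps has an
$\epsilon$-lift along $h$ obtained by repeated use of (P3). We call such lifts
\emph{standard}. All their points are regular.

For each vertex $y \in Y$ of $G_0$, fix a path $P_y$ from $y_0$ to $y$. Let $\cC$
be the family of closed walks that follow some $P_y$, go from $y$ to $y'$ through
a common neighbor $x$, and return along $P_{y'}$. There are at most $q^2$ such
walks, and each has at most $2q$ steps.

\begin{lemma}\label{lem:return}
There are integers $0 \le a < b \le m$ with the following property. Let
$h(w) := y_0^a\, w^{b-a}\, y_0^{m-b}$, where powers denote repeated symbols. If
$\gamma \in \cC$ has $\ell$ steps, then every standard lift of $\gamma$ along $h$
from $z_*$ ends at a point $z$ with $\rho_{\by_0}(z,z_*) \le 27\ell^2\epsilon$.
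\end{lemma}

\begin{proof}
For $0 \le a \le m$ let $h_a(w) := w^a y_0^{m-a}$. For each $\gamma \in \cC$,
choose a standard lift of $\gamma$ along $h_a$ from $z_*$, and call its last
point $z^{a,\gamma}$. This is a light column of $\xi[\by_0]$, so it lies in one
of at most $M$ classes. Since $m+1 > M^{q^2}$, there are $a<b$ such that
\begin{equation}\label{eq:pigeon}
  \rho_{\by_0}(z^{a,\gamma},z^{b,\gamma}) \le \epsilon
  \quad \text{for all } \gamma \in \cC .
\end{equation}
Write $\langle w,w' \rangle := w^a\, (w')^{b-a}\, y_0^{m-b}$. Then
\[
  h_a(w) = \langle w,y_0 \rangle, \qquad h_b(w) = \langle w,w \rangle, \qquad
  h(w) = \langle y_0,w \rangle .
\]
We will fill in a grid whose horizontal side, diagonal and vertical side
correspond to these three maps.

Fix $\gamma \in \cC$ and a standard lift $z_{0,0} = z_*, z_{0,1}, \dots,
z_{0,\ell}$ along $h$. For each $l$, let $\mathcal{L}_l = (z_{k,l})_{k=0}^{\ell}$
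be a standard lift of $\gamma$ along $\langle \cdot,y_l \rangle$ from $z_{0,l}$.
These lifts exist because $2\ell \le 4q$.

Both $\mathcal{L}_{l-1}$ and $\mathcal{L}_l$ are $2\epsilon$-lifts along
$\langle \cdot,x_l \rangle$. Their first points are within $\epsilon$ at
$\langle y_0,x_l \rangle$. Claim~\ref{cl:parallel} gives
\[
  \rho_{\langle y_k,x_l \rangle}(z_{k,l-1},z_{k,l}) \le (6\ell+1)\epsilon .
\]
Now pass from $z_{k-1,k-1}$ to $z_{k,k}$ through $z_{k,k-1}$. By (P2) and the
triangle inequality,
\[
  \rho_{\langle x_k,x_k \rangle}(z_{k-1,k-1},z_{k,k})
  \le 2\epsilon + (6\ell+2)\epsilon \le 10\ell\epsilon .
\]
So the diagonal $(z_{k,k})$ is a $10\ell\epsilon$-lift of $\gamma$ along $h_b$
from $z_*$. Comparing it with the chosen lift along $h_b$ by
Claim~\ref{cl:parallel}, we get
$\rho_{\by_0}(z_{\ell,\ell},z^{b,\gamma}) \le 22\ell^2\epsilon$. By
\eqref{eq:pigeon},
$\rho_{\by_0}(z_{\ell,\ell},z^{a,\gamma}) \le 23\ell^2\epsilon$.

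Finally, $y_\ell = y_0$, so $\mathcal{L}_\ell$ is an $\epsilon$-lift along $h_a$.
We have just bounded the distance between its last point and that of the chosen
lift along $h_a$. By Claim~\ref{cl:parallel}, their first points satisfy
\[
  \rho_{\by_0}(z_{0,\ell},z_*) \le 23\ell^2\epsilon + 4\ell\epsilon
  \le 27\ell^2\epsilon . \qedhere
\]
\end{proof}

Fix $a$, $b$ and $h$ from Lemma~\ref{lem:return}. For $x \in X$ put
$\bar h(x) := x_0^a\, x^{b-a}\, x_0^{m-b}$. This label lies in $\cW \cap X^m$,
and $\bar h(x) \succeq h(x)$.

\begin{lemma}\label{lem:section}
There are regular points $z_y$ with labels $h(y)$, one for each vertex $y \in Y$
of $G_0$, such that $\rho_{\bar h(x)}(z_y,z_{y'}) \le 136q^2\epsilon$ whenever
$y$ and $y'$ are both adjacent to $x$.
\end{lemma}

\begin{proof}
Let $z_y$ be the last point of a fixed standard lift of $P_y$ along $h$ from
$z_*$. Given $y,x,y'$, extend the lift of $P_y$ to a standard lift of the
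corresponding walk in $\cC$, which has $\ell \le 2q$ steps. Let $z'$ be the point
that follows $z_y$, so that $\rho_{h(x)}(z_y,z') \le \epsilon$.

Read backwards, the part of the lift from $z'$ onwards is an $\epsilon$-lift of
$P_{y'}$ that ends at $z'$. By Lemma~\ref{lem:return}, it starts within
$27\ell^2\epsilon$ of $z_*$. Claim~\ref{cl:parallel} gives
$\rho_{h(y')}(z',z_{y'}) \le 31\ell^2\epsilon$. Moving both estimates to
$\bar h(x)$ by (P2), we obtain
\[
  \rho_{\bar h(x)}(z_y,z_{y'}) \le 31\ell^2\epsilon + 3\epsilon
  \le 136q^2\epsilon . \qedhere
\]
\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
For each vertex $x \in X$ of $G_0$ choose a neighbor $y(x)$. Define a function on
the rows of $\xi$ by $g_x(u) := S(u[\bar h(x)],z_{y(x)})$. By \eqref{eq:regular},
its mean lies between $(1-\frac1{2q})\delta_0$ and $(1+\frac1{2q})\delta_0$.
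Independently for each $x$, choose $u_x$ uniformly among the rows with
$g_x(u_x) = 1$. Set $f(x) := u_x[\bar h(x)]$.

Fix a vertex $y \in Y$ of $G_0$. Say that $y$ \emph{fails} if no column $z$ of
$\xi[h(y)]$ has $S(f(x),z) = 1$ for all neighbors $x$ of $y$. List these
neighbors as $x_1,\dots,x_q$, with repetitions allowed and each one occurring.
Put $\bx_j := \bar h(x_j)$ and
\[
  \Psi(g_1,\dots,g_q) := \EE_{u_1,\dots,u_q}
  \Gamma_{h(y)}(u_1[\bx_1],\dots,u_q[\bx_q]) \prod_{j=1}^q g_j(u_j) .
\]
If $y$ fails, then $\Gamma_{h(y)}$ equals one on the rows $f(x)$, whichever rows
are used for the repeated entries. Drawing those rows independently, we get
\begin{equation}\label{eq:fail}
  \Pr[y \text{ fails}] \le \frac{\Psi(g_{x_1},\dots,g_{x_q})}{\prod_j \EE g_{x_j}}
  \le 2\delta_0^{-q}\, \Psi(g_{x_1},\dots,g_{x_q}) .
\end{equation}

Let $g'_j(u) := S(u[\bx_j],z_y)$. These functions obey the same bounds on the
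mean, and (P5) gives $\Psi(g'_1,\dots,g'_q) \le \epsilon\delta^q$. We replace
$g'_j$ by $g_{x_j}$ for one $j$ at a time. In each step, the product of the other
$q-1$ functions takes values in $\{0,1\}$ and has mean at most $2\delta_0^{q-1}$.
Its $L^{p/(p-1)}$ norm is therefore at most
\[
  \big(2\delta_0^{q-1}\big)^{1-1/p} \le 2\delta_0^{q-1}\delta_0^{-q/p}
  \le 4\delta_0^{q-1} ,
\]
because $\delta_0 \ge 2^{-K}$ and $p \ge qK$. Apply H\"older's inequality, the
symmetry of $\Gamma$, property (P4) and Lemma~\ref{lem:section}. They show that
each step changes $\Psi$ by at most
$4\delta_0^{q-1} \cdot 137q^2\epsilon\delta$. Hence
\[
  \Psi(g_{x_1},\dots,g_{x_q}) \le 549\,q^3\epsilon\,\delta_0^q ,
\]
and \eqref{eq:fail} gives $\Pr[y \text{ fails}] \le 1098\,q^3\epsilon < 1/q$.

There are at most $q$ vertices $y$, so for some choice of the rows $u_x$ none of
them fails. For each $y$, let $f(y)$ be a column of $\xi[h(y)]$ that witnesses
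this. Then $(f(x),f(y)) \in S$ for every edge $(x,y)$ of $G_0$. In particular,
every coordinate of $f$ is a homomorphism $G_0 \to G$. Since $a<b$, the string
$f(x)$ has the symbol $x$ in coordinate $\sigma_b$, and $f(y)$ has the symbol $y$
there. So this coordinate is the inclusion, and $f$ is good for $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $q=1$, every non-trivial game has value zero. For $q \ge 2$, put
$K := q^{-6}\sqrt{(\log n)/C}$. If $K \ge 1$, then Theorem~\ref{thm:embed} and
Lemma~\ref{lem:fsm}(b) give $\omega_{\oQ}(n) \le 2 \cdot 2^{-K}$. If $K<1$, this
inequality is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reps}]
The upper bound follows from Theorem~\ref{thm:upper}. For the lower bound, let
$k := \lfloor q/121 \rfloor$ and let $j \ge 1$ be the largest integer with
$6^{-j} > \mu$. The question set of Theorem~\ref{thm:lower} has
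$\omega_{\oQ}(n) > \mu$ for all $n<2^{kj}$, and $kj = \Omega(q\log(1/\mu))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
For $r \ge 5$, Claim~\ref{cl:monotone} and Theorem~\ref{thm:polymath} give
$\omega_r^{\DHJ}(n) \ge \exp(-O((\log n)^{1/3}))$. The first statement now
follows from Theorem~\ref{thm:upper}. It excludes equality with two provers for
$r \ge 5$.

A bipartite graph with three edges is a forest, so it admits exponential parallel
repetition by the treewidth result of \cite{HHR16}. On the other hand,
$\omega_3^{\DHJ}(n)$ is not exponentially small, by Theorem~\ref{thm:polymath}.
This excludes two provers for $r=3$. Three provers suffice by
Theorem~\ref{thm:three}.
\end{proof}

\begin{thebibliography}{DMPRT15}

\bibitem[BKLM24]{BKLM24}
A.~Bhangale, S.~Khot, Y.~P.~Liu and D.~Minzer.
Reasonable bounds for combinatorial lines of length three. Preprint, 2024.

\bibitem[BM26]{BM26}
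M.~Braverman and D.~Minzer.
Parallel repetition for $k$-player XOR games. arXiv:2610.30455, 2026.

\bibitem[CCL92]{CCL92}
J.~Cai, A.~Condon and R.~J.~Lipton.
On games of incomplete information. \emph{Theoret. Comput. Sci.} 103, 1992.

\bibitem[CS10]{CS10}
E.~Croot and O.~Sisask.
A probabilistic technique for finding almost-periods of convolutions.
\emph{Geom. Funct. Anal.} 20, 2010.

\bibitem[DMPRT15]{DMPRT15}
C.~Delhomm\'e, M.~Miyakawa, M.~Pouzet, I.~G.~Rosenberg and H.~Tatsumi.
Semirigid systems of three equivalence relations. arXiv:1505.02955, 2015.

\bibitem[FK91]{FK91}
H.~Furstenberg and Y.~Katznelson.
A density version of the Hales-Jewett theorem. \emph{J. Anal. Math.} 57, 1991.

\bibitem[FK00]{FK00}
U.~Feige and J.~Kilian.
Two-prover protocols---low error at affordable rates.
\emph{SIAM J. Comput.} 30, 2000.

\bibitem[FS11]{FS11}
J.~Fox and B.~Sudakov.
Dependent random choice. \emph{Random Structures Algorithms} 38, 2011.

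\bibitem[FV02]{FV02}
U.~Feige and O.~Verbitsky.
Error reduction by parallel repetition---a negative result.
\emph{Combinatorica} 22, 2002.

\bibitem[HHR16]{HHR16}
J.~H\k{a}z{\l}a, T.~Holenstein and A.~Rao.
Forbidden subgraph bounds for parallel repetition and the density Hales-Jewett
theorem. arXiv:1604.05757, 2016.

\bibitem[HKL26]{HKL26}
K.~Hosseini, Z.~Kelley and S.~Lovett.
Improvements and barriers on the Bogolyubov--Ruzsa theorem.
arXiv:2612.03344, 2026.

\bibitem[Hol09]{Hol09}
T.~Holenstein.
Parallel repetition: simplifications and the no-signaling case.
\emph{Theory Comput.} 5, 2009.

\bibitem[LLM26]{LLM26}
Y.~P.~Liu, S.~Lovett and K.~Mittal.
Improved parallel repetition for GHZ-supported games via spreadness.
arXiv:2602.09290, 2026.

\bibitem[Min26]{Min26}
D.~Minzer.
The lens of Abelian embeddings. arXiv:2602.22183, 2026.

\bibitem[Mit25]{Mit25}
K.~Mittal.
Multiplayer parallel repetition is the same as high-dimensional extremal
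combinatorics. arXiv:2510.24910, 2025.

\bibitem[Pol10]{Pol10}
D.~H.~J.~Polymath.
Density Hales-Jewett and Moser numbers. In \emph{An Irregular Mind},
Bolyai Soc. Math. Stud. 21, 2010.

\bibitem[Pol12]{Pol12}
D.~H.~J.~Polymath.
A new proof of the density Hales-Jewett theorem. \emph{Ann. of Math.} 175, 2012.

\bibitem[Rao11]{Rao11}
A.~Rao.
Parallel repetition in projection games and a concentration bound.
\emph{SIAM J. Comput.} 40, 2011.

\bibitem[Raz98]{Raz98}
R.~Raz.
A parallel repetition theorem. \emph{SIAM J. Comput.} 27, 1998.

\bibitem[San12]{San12}
T.~Sanders.
On the Bogolyubov--Ruzsa lemma. \emph{Anal. PDE} 5, 2012.

\bibitem[She26]{She26}
S.~Shelah.
HJ numbers revisited. arXiv:2607.14732, 2026.

\bibitem[Ver95]{Ver95}
O.~Verbitsky.
The parallel repetition conjecture for trees is true.
\emph{Electronic Colloquium on Computational Complexity}, 1995.

\bibitem[Ver96]{Ver96}
O.~Verbitsky.
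Towards the parallel repetition conjecture. \emph{Theoret. Comput. Sci.} 157, 1996.

\bibitem[Z\'ad83]{Zad83}
L.~Z\'adori.
Generation of finite partition lattices. In \emph{Lectures in Universal Algebra
(Szeged, 1983)}, Colloq. Math. Soc. J\'anos Bolyai 43.

\end{thebibliography}

\end{document}
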